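\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{uw}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}

\title{A short proof of strong convolution singularity\\
for flows under a symmetric logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ku\l{}aga-Przymus proved that the reduced maximal spectral type $\sigma$ of a
special flow under a symmetric logarithm, over a sufficiently well approximable
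rotation, is such that $V_\sigma^{\odot 3}$ has simple spectrum. We give a short
proof of this theorem. The same proof shows that
$\bigoplus_{n\geq1}V_\sigma^{\odot n}$ has simple spectrum, which she left open,
and it applies to every rotation with unbounded partial quotients.
\end{abstract}

\footnotesize
\tableofcontents
\normalsize

\section{Introduction}

A finite Borel measure $\sigma$ on $\R$ defines a unitary representation
$V_\sigma$ of $\R$, acting on $L^2(\R,\sigma)$ by multiplication by characters.
The multiplicity of its symmetric tensor power $V_\sigma^{\odot n}$ counts the
ways in which a number can be written as a sum of $n$ points typical for
$\sigma$. When the sum determines both $n$ and the summands, the representation
$\bigoplus_{n\geq1}V_\sigma^{\odot n}$ has simple spectrum. A measure-preserving
flow whose reduced maximal spectral type behaves in this way is said to have the
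\emph{strong convolution singularity property} (SCS).\footnote{Equivalently, the
Gaussian flow generated by this spectral type has simple spectrum. Precise
definitions are given in Section~\ref{se:def}.}

Automorphisms with the analogous property were found by Ageev~\cite{Ag} and
Ryzhikov~\cite{Ry}, among others. Lema\'nczyk and Parreau~\cite{LP} established
SCS for certain smooth reparametrizations of linear flows on $\T^2$ and for von
Neumann flows. Their method starts from weak limits
\begin{equation}\label{eq:intro}
U_{t_k}\to\int_\R U_t\,dP(t)
\end{equation}
of Koopman operators, where $P$ is a probability measure. Each such limit forces
$\widehat P(\xi_1)\cdots\widehat P(\xi_n)$ to be, almost everywhere, a function of
$\xi_1+\dots+\xi_n$. The task is then to recover the $\xi_i$ from these products.

Ku\l{}aga-Przymus~\cite{KP} applied this method to special flows over a rotation
by $\alpha$ under a roof with one symmetric logarithmic singularity. These
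represent smooth flows on surfaces of genus at least $2$. Assuming that
$\liminf q_n^3\|q_n\alpha\|=0$, she obtained~\eqref{eq:intro} for the
distribution $P$ of $\ln|2\sin\pi y|$ and for its integer rescalings. Her main
theorem \cite[Theorem~5.19]{KP} states that $V_\sigma^{\odot3}$ has simple
spectrum. The proof expands convolutions of rescaled densities of $P$ at their
singular point, recovers the coefficients after reduction modulo $1$, and solves
the resulting symmetric polynomial equations with the help of Maple. Higher
powers were left open. Later work on symmetric logarithmic roofs includes
disjointness of rescalings~\cite{BK,BU} and singularity of the spectrum in every
genus~\cite{FKU}. We know of no other proof of her theorem.

We keep the method of~\cite{LP} and the measure $P$ of~\cite{KP}, but make no use
of its density. The observation behind this paper is that
\[
|\widehat P(\xi)|^2=\frac{\tanh(\pi^2\xi)}{\pi^2\xi}.
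\]
Because of this formula, the behaviour of $\prod_i|\widehat P(m\xi_i)|$ as
$m\to\infty$ reveals the number of factors and then the numbers $|\xi_i|$, one at
a time. The sum $\xi_1+\dots+\xi_n$ supplies the signs. This treats all $n$ at
once. We also replace the pointwise estimates of Birkhoff sums in~\cite{KP} by
Parseval's identity, which needs only $\liminf q_n\|q_n\alpha\|=0$. The outcome
is Theorem~\ref{tw:main}: these flows have the SCS property whenever $\alpha$ has
unbounded partial quotients. Only textbook facts are used without proof in
deriving it.

\section{Definitions}\label{se:def}

Throughout, $e(x)=e^{2\pi ix}$, $\lambda$ is Lebesgue measure on $\T=\R/\Z$, and
$\|x\|$ is the distance from $x$ to $\Z$. For a probability measure $P$ on $\R$
we put $\widehat P(\xi)=\int e(t\xi)\,dP(t)$, and for $h\in L^1(\T)$ we put
$\widehat h(j)=\int h(x)e(-jx)\,dx$.

\subsection{Spectral theory}

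For a finite Borel measure $\sigma$ on $\R$, let
$(V_\sigma)_tw(\xi)=e(t\xi)w(\xi)$ for $w\in L^2(\sigma)$. A unitary
representation of $\R$ has \emph{simple spectrum} if it is isomorphic to some
$V_\sigma$. This property passes to subrepresentations. The representation
$V_\sigma^{\odot n}$ is multiplication by $e(t(\xi_1+\dots+\xi_n))$ on the
symmetric functions in $L^2(\R^n,\sigma^{\otimes n})$.

Given a measure-preserving flow $\cT=(T_t)_{t\in\R}$ on a standard probability
space, we write $U_tu=u\circ T_t$. By its \emph{reduced maximal spectral type} we
mean a probability measure $\sigma$ in the maximal spectral type of $(U_t)$ on
the space $L^2_0$ of functions with zero mean. Thus $V_\sigma$ is isomorphic to a
subrepresentation of $(U_t)$ on $L^2_0$. In particular $\sigma(\{0\})=0$ if $\cT$
is ergodic. Limits and integrals of operators are understood in the weak operator
topology.

\begin{df}
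The flow $\cT$ has the \emph{SCS property} if
$\bigoplus_{n\geq1}V_\sigma^{\odot n}$ has simple spectrum.
\end{df}

\subsection{Special flows}

Fix an irrational $\alpha$. For a function $h$ on $\T$ let
\[
h^{(0)}=0,\qquad h^{(j)}(x)=\sum_{l=0}^{j-1}h(x+l\alpha),\qquad
h^{(-j)}(x)=-h^{(j)}(x-j\alpha)\qquad(j\geq1).
\]
Let $F\colon\T\to(0,\infty]$ be integrable, with $c=\int F\,d\lambda$, and put
$F_0=F-c$. The \emph{special flow} over the rotation by $\alpha$ under $F$ acts
on $\{(x,s)\colon0\leq s<F(x)\}$, equipped with the measure $c^{-1}dx\,ds$. For
almost every $x$ it is given by
\[
T_t(x,s)=\bigl(x+j\alpha,\ s+t-F^{(j)}(x)\bigr),\quad\text{where }
F^{(j)}(x)\leq s+t<F^{(j+1)}(x).
\]
It is ergodic because the rotation is; see~\cite{CFS}.

\subsection{Continued fractions}

Let $p_n/q_n$ be the convergents of $\alpha$. The partial quotients of $\alpha$
are unbounded exactly when
\begin{equation}\label{eq:dio}
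\liminf_{n\to\infty}q_n\|q_n\alpha\|=0,
\end{equation}
and this holds for almost every $\alpha$. Under~\eqref{eq:dio} we pass to a
subsequence, written $p_k/q_k$, such that
\begin{equation}\label{eq:eps}
\gcd(p_k,q_k)=1,\qquad q_k\to\infty,\qquad
\vep_k:=q_k^2\,|\alpha-p_k/q_k|\to0.
\end{equation}

\section{Tools}\label{se:tools}

The two propositions of this section are versions of known results. We prove them
in the form in which they will be applied.

The first is the principle of Lema\'nczyk and Parreau~\cite{LP} (see
\cite[Section~3]{KP}), arranged to cover all tensor powers together. Let $\sigma$
be a continuous probability measure on $\R$, and let
\[
\Omega=\bigsqcup_{n\geq1}\{\xi\in\R^n\colon\xi_1<\dots<\xi_n\},
\qquad C(\xi)=\sum_i\xi_i.
\]
Let $\rho$ be the measure on $\Omega$ which equals $\sigma^{\otimes n}$ on the
$n$-th piece. That piece has mass $1/n!$, so $\rho$ is finite.

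\begin{pr}\label{pr:LP}
Let $\varphi_1,\varphi_2,\dots$ be Borel functions on $\R$, bounded by $1$, each
of which is a weak limit in $L^2(\sigma)$ of a sequence of characters. Put
$J_m(\xi)=\prod_i\varphi_m(\xi_i)$. If the functions $C,J_1,J_2,\dots$ together
separate the points of a Borel set of full measure in $\Omega$, then
$\bigoplus_{n\geq1}V_\sigma^{\odot n}$ has simple spectrum.
\end{pr}

\begin{proof}
Restricting symmetric functions of $n$ variables to $\Omega$, and multiplying
them by $\sqrt{n!}$, identifies $\bigoplus_{n\geq1}V_\sigma^{\odot n}$ with
multiplication by $e(tC)$ on $L^2(\rho)$.

Fix $m$ and let $e(t_k\,\cdot)\to\varphi_m$ weakly in $L^2(\sigma)$. Testing on
functions $w_1\otimes\dots\otimes w_n$ shows that $e(t_kC)\to J_m$ weakly in each
$L^2(\sigma^{\otimes n})$. All these functions are bounded by $1$, so the
convergence also holds weakly in $L^2(\rho)$. The subspace
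$\{G\circ C\colon G\in L^2(C_*\rho)\}$ is closed, hence weakly closed, and it
contains every $e(t_kC)$. Therefore $J_m=G_m\circ C$ almost everywhere, for some
Borel function $G_m$.

It follows that $C$ alone is injective on a Borel set of full measure. An
injective Borel map between standard Borel spaces is a Borel isomorphism onto its
image, which is Borel \cite[Corollary~15.2]{Ke}. Hence $G\mapsto G\circ C$ is an
isomorphism between $V_{C_*\rho}$ and our representation.
\end{proof}

The second proposition is a simple variant of a theorem of Fr\k{a}czek and
Lema\'nczyk~\cite{FL04}. It converts limit distributions of Birkhoff sums into
limits of operators.

\begin{pr}\label{pr:FL}
Let $F\colon\T\to(0,\infty]$ be continuous and integrable. Let $N_k$ be positive
integers with $\|N_k\alpha\|\to0$. Suppose that the distributions of
$x\mapsto(x,F_0^{(N_k)}(x))$ under $\lambda$ converge weakly to
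$\lambda\otimes Q$, where $Q$ is a probability measure on $\R$. Then the special
flow under $F$ satisfies
\[
U_{cN_k}\to\int_\R U_{-r}\,dQ(r).
\]
\end{pr}

\begin{proof}
It is enough to test on continuous functions $u,v$ with compact support in the
open set $\{0<s<F(x)\}$, since these are dense in $L^2$. Extend them by zero to
$\T\times[-\infty,\infty]$, and for $(x,s)\in\T\times\R$ put
\[
\widetilde u(x,s)=\sum_{j\in\Z}u\bigl(x+j\alpha,\ s-F^{(j)}(x)\bigr).
\]
At each point at most one term is non-zero. Every term is continuous, and the sum
is locally finite because $\min F>0$. So $\widetilde u$ is bounded and
continuous, and therefore so is the function
\[
K(x,\beta,r)=\frac1c\int_\R\widetilde u(x+\beta,s-r)\,\overline{v(x,s)}\,ds
\qquad\text{on }\T\times\T\times\R.
\]
For almost every $x$ we have $u(T_t(x,s))=\widetilde u(x,s+t)$ and
$\widetilde u(x,s+cN)=\widetilde u(x+N\alpha,s-F_0^{(N)}(x))$. Hence
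\begin{align*}
\langle U_{cN_k}u,v\rangle
&=\int_\T K\bigl(x,N_k\alpha,F_0^{(N_k)}(x)\bigr)\,dx\\
&\to\int_\R\int_\T K(x,0,r)\,dx\,dQ(r)
=\int_\R\langle U_{-r}u,v\rangle\,dQ(r).\qedhere
\end{align*}
\end{proof}

\section{Smooth flows on surfaces}\label{se:flows}

The flows studied in~\cite{KP} are the special flows over an irrational rotation
under
\begin{equation}\label{eq:roof}
F=f+f_1+c>0,\qquad f(x)=-\ln x-\ln(1-x)-2\quad(0<x<1),
\end{equation}
where $f_1$ is absolutely continuous on $\T$ and has zero mean. Since $f$ has
zero mean too, $c=\int F\,d\lambda$. With the convention $F(0)=\infty$, the map
$F\colon\T\to(0,\infty]$ is continuous.

Blokhin's construction~\cite{Bl} gives, on each closed orientable surface of
genus at least $2$, smooth flows with a special representation of this form; see
\cite{FL03} and \cite[Section~4]{KP}. We use this fact only to state
Corollary~\ref{wn:surf}. Weak mixing of such flows goes back to~\cite{FL03}; here
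it will come out of the proof.

\section{Results}

\subsection{A criterion -- the main proposition}

\begin{pr}\label{pr:main}
Let $\cT$ be an ergodic flow, and let $P$ be a probability measure on $\R$ such
that, for some $\kappa>0$,
\begin{equation}\label{eq:tanh}
|\widehat P(\xi)|^2=\frac{\tanh(\kappa\xi)}{\kappa\xi}\qquad(\xi\neq0).
\end{equation}
Suppose that for every integer $m\geq1$ there is a sequence $(t_k)$ with
\begin{equation}\label{eq:limit}
U_{t_k}\to\int_\R U_{mt}\,dP(t).
\end{equation}
Then $\cT$ is weakly mixing and has the SCS property.
\end{pr}

We will apply Proposition~\ref{pr:LP} with $\varphi_m(\xi)=\widehat P(m\xi)$. The
separation of points comes from the following elementary lemma.

\subsection{The criterion -- technical details}

\subsubsection{Products of hyperbolic tangents}

\begin{lm}\label{lm:tanh}
Let $x_1,\dots,x_n$ and $y_1,\dots,y_l$ be positive numbers such that
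\[
\prod_{i=1}^n\frac{\tanh(mx_i)}{mx_i}=\prod_{i=1}^l\frac{\tanh(my_i)}{my_i}
\qquad\text{for all integers }m\geq1.
\]
Then $l=n$, and $(y_i)$ is a rearrangement of $(x_i)$.
\end{lm}

\begin{proof}
As $m\to\infty$, the two sides are asymptotic to $m^{-n}/\prod x_i$ and
$m^{-l}/\prod y_i$. So $l=n$ and $\prod x_i=\prod y_i$, and consequently
\begin{equation}\label{eq:prod}
\prod_{i=1}^n\tanh(mx_i)=\prod_{i=1}^n\tanh(my_i)\qquad(m\geq1).
\end{equation}
Let $x=\min x_i$. The left side of~\eqref{eq:prod} lies between $\tanh^n(mx)$ and
$\tanh(mx)$. Since $1-\tanh(mx)=2/(e^{2mx}+1)$, we get
\[
\frac{2}{e^{2mx}+1}\leq1-\prod_{i=1}^n\tanh(mx_i)\leq\frac{2n}{e^{2mx}+1}.
\]
The $m$-th root of the middle expression thus tends to $e^{-2x}$. The same
applies to the $y_i$, so $\min x_i=\min y_i$. Cancel the corresponding factor
from both sides of~\eqref{eq:prod} and repeat.
\end{proof}

\subsubsection{Proof of the criterion}

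\begin{proof}[Proof of Proposition~\ref{pr:main}]
Let $\sigma$ be the reduced maximal spectral type of $\cT$. As $V_\sigma$ is
isomorphic to a subrepresentation of $(U_t)$, condition~\eqref{eq:limit} gives
\[
e(t_k\,\cdot)\to\widehat P(m\,\cdot)\quad\text{weakly in }L^2(\sigma).
\]
Take $m=1$. At an atom $\xi$ of $\sigma$ we would have
$e(t_k\xi)\to\widehat P(\xi)$, hence $|\widehat P(\xi)|=1$, and so $\xi=0$
by~\eqref{eq:tanh}. Ergodicity rules this out. Thus $\sigma$ is continuous, that
is, $\cT$ is weakly mixing.

Let $\Omega_0$ consist of those $\xi\in\Omega$ for which
$\sum_{i\in I}\xi_i\neq0$ for every non-empty set $I$ of indices. By continuity
of $\sigma$ and Fubini's theorem, $\Omega_0$ has full measure. Put
$J_m(\xi)=\prod_i\widehat P(m\xi_i)$, and let $\xi,\eta\in\Omega_0$ satisfy
$C(\xi)=C(\eta)$ and $J_m(\xi)=J_m(\eta)$ for all $m\geq1$.
By~\eqref{eq:tanh}, Lemma~\ref{lm:tanh} applies to the positive numbers
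$\kappa|\xi_i|$ and $\kappa|\eta_i|$. So $\eta$ is obtained from $\xi$ by
changing the signs of the coordinates in some set $I$ and then rearranging. But
\[
0=C(\xi)-C(\eta)=2\sum_{i\in I}\xi_i,
\]
so $I$ is empty. Both tuples are increasing, whence $\xi=\eta$.
Proposition~\ref{pr:LP} now gives the SCS property.
\end{proof}

\subsection{Application}

\begin{tw}\label{tw:main}
Let $\alpha$ be an irrational number with unbounded partial quotients, and let
$F$ be as in~\eqref{eq:roof}. Then the special flow over the rotation by $\alpha$
under $F$ is weakly mixing and has the SCS property. In particular, if $\sigma$
is its reduced maximal spectral type, then $V_\sigma^{\odot n}$ has simple
spectrum for every $n\geq1$.
\end{tw}

The condition $\liminf q_n^3\|q_n\alpha\|=0$ implies~\eqref{eq:dio}. Therefore
the case $n=3$ contains \cite[Theorem~5.19]{KP}, and the full statement answers
the question raised after that theorem. For the flows on surfaces recalled in
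Section~\ref{se:flows} we obtain the following.

\begin{wn}\label{wn:surf}
Every closed orientable surface of genus at least $2$ carries a smooth
measure-preserving flow with the SCS property.
\end{wn}

\begin{uw}
The argument leaves open the case of bounded partial quotients. It also concerns
only the maximal spectral type, and not the multiplicity of the Koopman
representation itself.
\end{uw}

It remains to verify the two hypotheses of Proposition~\ref{pr:main}. From now on
\[
g(x)=-\ln|2\sin\pi x|,\qquad P=(-g)_*\lambda .
\]

\subsubsection{Limit distributions}

The classical expansion $g(x)=\sum_{j\geq1}j^{-1}\cos2\pi jx$ shows that
$g\in L^2(\T)$, $\widehat g(0)=0$ and $\widehat g(j)=1/(2|j|)$ for $j\neq0$. The
function
\[
f(x)-g(x)=\ln\frac{2\sin\pi x}{x(1-x)}-2
\]
extends smoothly to $[0,1]$ and has equal values at the endpoints. Hence $F-g$ is
absolutely continuous on $\T$. The Riemann--Lebesgue lemma, applied to its
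derivative, gives
\begin{equation}\label{eq:coef}
|j|\,\widehat F(j)\to\tfrac12\quad\text{as }|j|\to\infty.
\end{equation}
In particular $M:=\sup_j|j\widehat F(j)|$ is finite.

As in~\cite{KP}, we compare Birkhoff sums with the corresponding sums for a
rational rotation. We do so in $L^2$.\footnote{Bounding Fourier coefficients of
order $O(1/|j|)$ by those of a function of bounded variation is the idea behind
the $L^2$ Koksma inequality of~\cite{ALMN}; see also~\cite{Le}.}

\begin{lm}\label{lm:sums}
Assume~\eqref{eq:eps}. Then for every integer $m\geq1$,
\[
\bigl\|F_0^{(mq_k)}-m\,g(q_k\,\cdot)\bigr\|_{L^2(\T)}\to0.
\]
\end{lm}

\begin{proof}
We drop the index $k$ and assume that $\vep<1$. Since $p$ and $q$ are coprime,
\[
R(x):=\sum_{l=0}^{q-1}F_0(x+lp/q)=\sum_{j\neq0}q\,\widehat F(jq)\,e(jqx)
\quad\text{in }L^2(\T).
\]
By Parseval's identity and~\eqref{eq:coef},
\[
\|R-g(q\,\cdot)\|_{L^2}^2
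=\sum_{j\neq0}\frac1{j^2}\Bigl|\,|jq|\,\widehat F(jq)-\tfrac12\Bigr|^2\to0.
\]

Next, for $0\leq l<q$, project to $\T$ the real interval with endpoints $lp/q$
and $l\alpha$. The resulting arcs start at distinct multiples of $1/q$, point in
the same direction, and are shorter than $\vep/q$. They are therefore disjoint,
and their union $E$ satisfies $\lambda(E)\leq\vep$. The $j$-th Fourier
coefficient of $F_0^{(q)}-R$ equals
\[
\widehat{F_0}(j)\sum_{l=0}^{q-1}\bigl(e(jl\alpha)-e(jlp/q)\bigr)
=\pm2\pi i\,j\,\widehat{F_0}(j)\int_Ee(jx)\,dx.
\]
Parseval's identity gives
$\|F_0^{(q)}-R\|_{L^2}\leq2\pi M\|\mathbf 1_E\|_{L^2}\leq2\pi M\sqrt\vep\to0$.
This proves the lemma for $m=1$.

For general $m$ we have $F_0^{(mq)}(x)=\sum_{l=0}^{m-1}F_0^{(q)}(x+lq\alpha)$. By
the case $m=1$, this differs by $o(1)$ in $L^2$ from
$\sum_{l=0}^{m-1}g(qx+lq^2\alpha)$. Finally $\|q^2\alpha\|\leq\vep\to0$, so
continuity of translations in $L^2$ gives, for each fixed $l$,
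\[
\|g(q\,\cdot+lq^2\alpha)-g(q\,\cdot)\|_{L^2}
=\|g(\cdot+lq^2\alpha)-g\|_{L^2}\to0.\qedhere
\]
\end{proof}

\begin{wn}\label{wn:limit}
Assume~\eqref{eq:eps}. Then $U_{cmq_k}\to\int_\R U_{mt}\,dP(t)$ for every integer
$m\geq1$.
\end{wn}

\begin{proof}
The distributions of $x\mapsto(x,q_kx)$ converge to $\lambda\otimes\lambda$, as
one checks on the characters of $\T^2$. Since $g$ is continuous outside one
point, the distributions of $x\mapsto(x,mg(q_kx))$ converge to $\lambda\otimes Q$
with $Q=(mg)_*\lambda$. By Lemma~\ref{lm:sums}, the distributions of
$x\mapsto(x,F_0^{(mq_k)}(x))$ have the same limit.\footnote{These two steps are
the continuous mapping theorem and Slutsky's lemma
\cite[Theorems~2.7 and~3.1]{Bi}.} Moreover $\|mq_k\alpha\|\leq m\vep_k/q_k\to0$.
Apply Proposition~\ref{pr:FL} with $N_k=mq_k$.
\end{proof}

\subsubsection{Fourier transform of the limit distribution}

\begin{lm}\label{lm:fourier}
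The measure $P$ satisfies~\eqref{eq:tanh} with $\kappa=\pi^2$.
\end{lm}

\begin{proof}
Put $\tau=\pi\xi$. Euler's beta integral gives
\[
\widehat P(\xi)=\int_0^1(2\sin\pi y)^{2i\tau}\,dy
=\frac{4^{i\tau}}{\pi}\,B\bigl(\tfrac12+i\tau,\tfrac12\bigr)
=\frac{4^{i\tau}\,\Gamma(\frac12+i\tau)}{\sqrt\pi\,\Gamma(1+i\tau)}.
\]
By the reflection formula, $|\Gamma(\frac12+i\tau)|^2=\pi/\cosh\pi\tau$ and
$|\Gamma(1+i\tau)|^2=\pi\tau/\sinh\pi\tau$; see \cite[Chapter~6]{AS}. Hence
$|\widehat P(\xi)|^2=\tanh(\pi\tau)/(\pi\tau)$.
\end{proof}

\subsubsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{tw:main}]
The special flow is ergodic, and the assumption on $\alpha$ provides fractions
satisfying~\eqref{eq:eps}. Corollary~\ref{wn:limit} gives~\eqref{eq:limit}, and
Lemma~\ref{lm:fourier} gives~\eqref{eq:tanh}. The theorem follows from
Proposition~\ref{pr:main}.
\end{proof}

\footnotesize
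\begin{thebibliography}{99}

\bibitem{ALMN}
J.~Aaronson, M.~Lema\'nczyk, C.~Mauduit and H.~Nakada.
Koksma's inequality and group extensions of Kronecker transformations.
In \emph{Algorithms, Fractals, and Dynamics}, pages 27--50. Plenum, New York, 1995.

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun, editors.
\emph{Handbook of Mathematical Functions}.
National Bureau of Standards, Washington, 1964.

\bibitem{Ag}
O.~N. Ageev.
On the spectrum of Cartesian powers of classical automorphisms.
\emph{Math. Notes}, 68:547--551, 2000.

\bibitem{BK}
P.~Berk and A.~Kanigowski.
Spectral disjointness of rescalings of some surface flows.
arXiv:1901.04724.

\bibitem{BU}
P.~Berk and C.~Ulcigrai.
Disjointness of rescalings of smooth area preserving flows on surfaces.
arXiv:2606.10714.

\bibitem{Bi}
P.~Billingsley.
\emph{Convergence of Probability Measures}, second edition.
Wiley, New York, 1999.

\bibitem{Bl}
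A.~A. Blokhin.
Smooth ergodic flows on surfaces.
\emph{Trudy Moskov. Mat. Obshch.}, 27:113--128, 1972.

\bibitem{CFS}
I.~P. Cornfeld, S.~V. Fomin and Ya.~G. Sinai.
\emph{Ergodic Theory}.
Springer, New York, 1982.

\bibitem{FKU}
K.~Fr\k{a}czek, A.~Kanigowski and C.~Ulcigrai.
Singularity of the spectrum of typical minimal smooth area-preserving flows in
any genus. arXiv:2505.13193.

\bibitem{FL03}
K.~Fr\k{a}czek and M.~Lema\'nczyk.
On symmetric logarithm and some old examples in smooth ergodic theory.
\emph{Fund. Math.}, 180:241--255, 2003.

\bibitem{FL04}
K.~Fr\k{a}czek and M.~Lema\'nczyk.
A class of special flows over irrational rotations which is disjoint from mixing
flows. \emph{Ergodic Theory Dynam. Systems}, 24:1083--1095, 2004.

\bibitem{Ke}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, New York, 1995.

\bibitem{KP}
J.~Ku\l{}aga-Przymus.
On the strong convolution singularity property.
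arXiv:1211.4007, 2012.

\bibitem{Le}
M.~Lema\'nczyk.
Sur l'absence de m\'elange pour des flots sp\'eciaux au-dessus d'une rotation
irrationnelle. \emph{Colloq. Math.}, 84/85:29--41, 2000.

\bibitem{LP}
M.~Lema\'nczyk and F.~Parreau.
Special flows over irrational rotations with the simple convolutions property.
Preprint; cited here as described in~\cite{KP}.

\bibitem{Ry}
V.~V. Ryzhikov.
Weak limits of powers, simple spectrum of symmetric products, and rank-one mixing
constructions. \emph{Sb. Math.}, 198:733--754, 2007.

\end{thebibliography}
\end{document}
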